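\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}


\begin{document}

\title[Polynomial Sections and Grothendieck Duality]{Polynomial Sections, Congruence Closures\\ and Grothendieck Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubotzky and Venkataramana proved that a finitely generated integral linear group coincides with its Grothendieck closure exactly when it has the congruence subgroup property. We give a short proof of their theorem. In a simply connected representation, the congruence closure of the group is the product of the group itself with an arbitrarily deep congruence subgroup of a perfect algebraic group, and the second factor can be lifted along a polynomial section. This replaces the study of images of arithmetic groups in the original proof.
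\end{abstract}

\maketitle

\section*{0. Introduction}

Let $\pi:G'\to G$ be a surjective homomorphism of algebraic groups over $\Q$. It is a classical fact that $\pi$ may send a congruence subgroup to a non-congruence one; this happens already for $\SL_n\to\PGL_n$ (see \cite{Ser}). Suppose, however, that $\pi$ has a right inverse $s$ with $s(1)=1$ which is given by rational polynomials. It need not be a homomorphism. If $x\equiv 1$ modulo a sufficiently divisible integer, the congruence clears the denominators of $s$, and $s(x)$ is an integral preimage of $x$ close to $1$. In this note we use this remark to give a short proof of the main theorem of Lubotzky and Venkataramana \cite{LV}.

We first fix some notation. A \emph{$\Q$-group} is an algebraic subgroup $G$ of some $\GL_d$, defined over $\Q$. We put $G(\Z)=G\cap\GL_d(\Z)$ and
\[
G(m)=\{x\in G(\Z): x\equiv 1 \bmod m\}.
\]
The cosets of the groups $G(m)$ define the \emph{congruence topology} on $G(\Z)$. A \emph{congruence subgroup} is a subgroup of $G(\Q)$ containing some $G(m)$ with finite index. We write $G^0$ for the identity component and $R(G)$ for its solvable radical. Following \cite{LV}, we call $G$ \emph{essentially simply connected} if the semisimple group $G_{ss}=G^0/R(G)$ is simply connected. The \emph{perfect core} of $G$ is the last term of the derived series of $G^0$.

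The first of our two tools provides the section.

\begin{prop}\label{section}
Let $\pi:P'\to P$ be a surjective $\Q$-homomorphism of connected perfect $\Q$-groups, with $P$ essentially simply connected. Then there is a $\Q$-morphism of varieties $s:P\to P'$ with $\pi\circ s=\mathrm{id}$ and $s(1)=1$. In particular, for every $m$ there is an $m'$ with $P(m')\subset\pi(P'(m))$.
\end{prop}

The second shows that perfect groups are the only ones we have to consider.

\begin{prop}\label{closure}
Let $\La\le\GL_d(\Z)$, let $G$ be its Zariski closure, $P$ the perfect core of $G$, and $B$ the closure of $\La$ in the congruence topology of $\GL_d(\Z)$.
\begin{enumerate}[(i)]
\item $B\subset\La\cdot P(m)$ for every $m$.
\item If $G$ is essentially simply connected, then $P(m)\subset B$ for some $m$.
\end{enumerate}
\end{prop}

\subsection*{Grothendieck closure}
Let $\Ga$ be a finitely generated group. Grothendieck \cite{Gro} attached to it the group $Cl_\Z(\Ga)$ of tensor automorphisms of the forgetful functor on the category of $\Ga$-modules which are finitely generated over $\Z$. He asked:

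\begin{question}
If $\Ga$ is residually finite, is $Cl_\Z(\Ga)=\Ga$?
\end{question}

He proved this for arithmetic groups with the congruence subgroup property. Lubotzky \cite{Lub} found counterexamples. He also identified $Cl_\Z(\Ga)$ with the group of all $g$ in the profinite completion $\hat\Ga$ such that, for every module $V$ as above, the action of $g$ on $\hat V$ maps $V$ onto itself. The torsion subgroup $T$ of $V$ is finite and $V$ is the preimage of $V/T$ in $\hat V$, so only torsion-free modules matter. Accordingly, a \emph{representation} will mean a homomorphism $\rho:\Ga\to\GL_d(\Z)$, and
\begin{equation}\label{Cl}
Cl_\Z(\Ga)=\{g\in\hat\Ga:\ \hat\rho(g)\in\GL_d(\Z)\text{ for all } d \text{ and all }\rho:\Ga\to\GL_d(\Z)\},
\end{equation}
where $\hat\rho:\hat\Ga\to\GL_d(\hat\Z)$ is the continuous extension of $\rho$. Let $G_\rho$ be the Zariski closure of $\rho(\Ga)$, and call $\rho$ \emph{simply connected} if $G_\rho$ is essentially simply connected.

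For integral linear groups the question was settled in \cite[Theorem 0.5]{LV}, which shows for instance that $Cl_\Z(F)\ne F$ for non-abelian free groups $F$. This is the theorem we prove.

\begin{thm}[Lubotzky--Venkataramana]\label{main}
Let $\Ga$ be a finitely generated subgroup of $\GL_n(\Z)$. Then $\Ga$ has a faithful simply connected representation, and the following are equivalent.
\begin{enumerate}[(a)]
\item $Cl_\Z(\Ga)=\Ga$.
\item For some faithful simply connected representation $\rho$, the image $\rho(\Delta)$ of every finite index subgroup $\Delta\le\Ga$ is closed in the congruence topology.
\item The same holds for every faithful simply connected representation $\rho$.
\end{enumerate}
If these conditions hold and $\rho$ is as in (c), then the image of $\Ga$ in $G_\rho/R(G_\rho)$ is a congruence subgroup.
\end{thm}

Let us say how the proof relates to the original one. The plan is that of \cite{LV}: one lifts elements of the congruence closure of $\rho(\Ga)$ through a tower of simply connected representations. The two deep inputs, Nori's strong approximation theorem and the congruence theorem for solvable groups, are also the same. They concern a single matrix group, and enter only in Proposition \ref{closure}, which is a variant of \cite[Proposition 2.3]{LV}. No result of \cite{LV} is assumed. The simplifications are the following.

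\begin{enumerate}[(A)]
\item By Proposition \ref{closure}, the congruence closure is $\rho(\Ga)\cdot P(m)$ for all sufficiently divisible $m$. The first factor lifts trivially and the second lifts along the section, so the lifting step takes three lines. It replaces the analysis of images of congruence subgroups in \cite[Lemma 1.3]{LV}. No torus has to be treated, and the Borel--Harish-Chandra theorem on images of arithmetic groups is not used anywhere.
\item The tower is built recursively. We therefore need neither the lemma on subdirect products \cite[Lemma 1.2]{LV} nor its consequence that direct sums of simply connected representations are simply connected.
\item Finite index subgroups are handled by adding a permutation representation. Their Grothendieck closures, for which \cite{LV} appeals to \cite[Proposition 4.4]{Lub}, do not appear.
\end{enumerate}

The use of an induced representation in Lemma \ref{cover} comes from \cite[\S3.3]{LV}, and the implication (b)$\Rightarrow$(a) is due to Grothendieck and Lubotzky. Passing to a perfect normal subgroup, polynomial sections of unipotent quotients, and the virtual lifting of a finitely generated group to a simply connected cover are known devices. All three occur, for another purpose, in the work of Salehi Golsefidy and Sarnak \cite{SGS}.

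\section{Preliminaries on $\Q$-Groups}

We use the basic structure theory of algebraic groups in characteristic zero (\cite{Bo}, \cite[Chapter 2]{PR}), and Minkowski's lemma that $G(3)$ is torsion-free.

\subsection{Denominators}

\begin{lemma}\label{denominators}
Let $G$ and $G'$ be $\Q$-groups.
\begin{enumerate}[(i)]
\item Every $f\in\Q[G]$ has bounded denominators on $G(\Z)$.
\item If $f:G\to G'$ is a $\Q$-morphism of varieties with $f(1)=1$, then for every $m$ there is an $m'$ with $f(G(m'))\subset G'(m)$.
\item A group $E\le\GL_k(\Q)$ whose entries have bounded denominators lies in $\GL_k(\Z)$ after a change of basis.
\end{enumerate}
\end{lemma}

\begin{proof}
A function in $\Q[G]$ is a rational polynomial in the entries of $x-1$ and $x^{-1}-1$, which gives (i). In (ii), the entries of $f(x)^{\pm1}-1$ are such polynomials without constant term; take $m'=cm$, where $c$ is a common denominator of their coefficients. In (iii), the $\Z$-span of $E\Z^k$ is an $E$-stable lattice.
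\end{proof}

Thus we may, and always do, realize a quotient $G/M$ as a matrix group in such a way that $G(\Z)$ maps into $(G/M)(\Z)$. This map is continuous for the congruence topologies.

\subsection{The Perfect Core}

The perfect core $P$ of $G$ is a connected perfect normal $\Q$-subgroup, and $G/P$ is virtually solvable. A surjective homomorphism maps perfect core onto perfect core. We shall twice use the following observation:
\begin{equation}\label{sc}
\parbox{0.82\textwidth}{\emph{a connected group which maps onto a simply connected semisimple group with solvable kernel is essentially simply connected.}}
\end{equation}
Indeed, the identity component of the kernel is the radical, so the map induces an isogeny from the semisimple quotient, and an isogeny onto a simply connected group is an isomorphism. In particular, if $G$ is essentially simply connected then so is $P$, since $P$ maps onto $G_{ss}$ with solvable kernel.

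The next lemma is standard.

\begin{lemma}\label{dense}
If $\La\le G(\Z)$ is Zariski dense in $G$, then $\La\cap P$ contains a finitely generated subgroup which is Zariski dense in $P$.
\end{lemma}

\begin{proof}
The derived series of $\La\cap G^0$ is term by term dense in that of $G^0$, so $\La\cap P$ is dense in $P$. Choose a finitely generated $\La_0\le\La\cap P$ whose Zariski closure has maximal dimension, and let $M$ be the identity component of this closure. For $\lambda\in\La\cap P$, the closure of $\langle\La_0,\lambda\rangle$ also has identity component $M$. So $\lambda$ normalizes $M$ and has finite order modulo $M$. Hence $M$ is normal in $P$, and the image of $\La\cap P$ in $(P/M)(\Z)$ is a torsion group, finite by Minkowski's lemma. It is dense in the connected group $P/M$, so $M=P$.
\end{proof}

\subsection{Two Known Theorems}

The first is strong approximation, as proved by Nori \cite[Theorem 5.4]{Nori}. We need it only for perfect groups (compare \cite[Theorem A]{SGV}).

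\begin{thm}\label{nori}
Let $P$ be a connected, perfect, essentially simply connected $\Q$-group, and let $\La\le P(\Z)$ be finitely generated and Zariski dense. Then the closure of $\La$ in $P(\hat\Z)$ is open. In particular, the congruence closure of $\La$ contains some $P(m)$.
\end{thm}

The second combines Chevalley's theorem on units \cite{Ch} with Mal'cev's theorem that solvable subgroups of $\GL_d(\Z)$ are polycyclic. See \cite[Chapters 2 and 4]{Seg1} and \cite[Theorem 3]{Seg2}.

\begin{thm}\label{solvable}
Every virtually solvable subgroup of $\GL_d(\Z)$ is closed in the congruence topology.
\end{thm}

\section{Sections and Congruence Closures}

In this section we prove the two propositions of the introduction.

\begin{proof}[Proof of Proposition \ref{section}]
Since $P'$ is perfect, its Levi decomposition over $\Q$ \cite[Theorem 2.3]{PR} has the form $P'=U'\rtimes L'$, with $U'$ unipotent and $L'$ semisimple. Put $U=\pi(U')$ and $L=\pi(L')$. The group $U\cap L$ is unipotent and normal in the semisimple group $L$, hence trivial. So $P=U\rtimes L$, and $L\cong P_{ss}$ is simply connected.

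The product $L''$ of the $\Q$-simple factors of $L'$ not killed by $\pi$ maps onto $L$ by an isogeny, hence isomorphically. Let $t:L\to L''$ be the inverse. Let $\ell:\Lie U\to\Lie U'$ be a $\Q$-linear right inverse of $d\pi$. On unipotent groups, $\exp$ and $\log$ are $\Q$-isomorphisms of varieties which commute with homomorphisms. Therefore
\[
s(ux)=\exp(\ell(\log u))\,t(x)\qquad(u\in U,\ x\in L)
\]
is the required section. By Lemma \ref{denominators}(ii) there is an $m'$ with $s(P(m'))\subset P'(m)$, and applying $\pi$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closure}]
(i) Let $b\in B$. An integral polynomial which vanishes on $\La$ vanishes at $b$ modulo every integer, so $b\in G(\Z)$. After multiplying $b$ on the left by an element of $\La$, we may assume that $b\in G(m)$. Since $G(m)$ is open, $b$ is then in the closure of $\La_m=\La\cap G(m)$.

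Let $a:G\to G/P$ be the quotient map. By continuity $a(b)$ lies in the closure of $a(\La_m)$, and this group is closed by Theorem \ref{solvable}. So $a(b)=a(\lambda)$ for some $\lambda\in\La_m$, and $\lambda^{-1}b\in P\cap G(m)=P(m)$.

(ii) The group $P$ is essentially simply connected. Apply Theorem \ref{nori} to the subgroup given by Lemma \ref{dense}.
\end{proof}

\section{The Grothendieck Closure}

Throughout this section $\Ga$ is finitely generated. For a representation $\rho:\Ga\to\GL_d(\Z)$, let $P_\rho$ be the perfect core of $G_\rho$ and let
\[
B_\rho=\hat\rho(\hat\Ga)\cap\GL_d(\Z).
\]
Since $\hat\Ga$ is compact, $B_\rho$ is the congruence closure of $\rho(\Ga)$. In the same way, if $\Delta\le\Ga$ has closure $\overline\Delta$ in $\hat\Ga$, then the congruence closure of $\rho(\Delta)$ is $\hat\rho(\overline\Delta)\cap\GL_d(\Z)$.

\subsection{Simply Connected Representations}

\begin{lemma}\label{cover}
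For every representation $\rho$ there is a representation $\sigma$ such that $\rho\oplus\sigma$ is simply connected.
\end{lemma}

\begin{proof}
Write $G=G_\rho$, and let $q:G^0\to H=G_{ss}$ be the quotient map. Let $p:\tilde H\to H$ be the simply connected cover, with $\tilde H\subset\GL_k$ a $\Q$-group, and let $e$ be the order of the central subgroup $\ker p$. Put $\La=q(\rho(\Ga)\cap G^0)$ and $E=\tilde H(\Q)\cap p^{-1}(\La)$. We first lift a finite index subgroup of $\Ga$ to $\tilde H(\Z)$.

Galois conjugation changes a point of $p^{-1}(\La)$ by an element of $\ker p$. Hence commutators and $e$-th powers of such points are rational. So $p(E)$ contains all commutators and $e$-th powers in the finitely generated group $\La$, and has finite index in it.

As $p$ is finite, each matrix entry on $\tilde H$ is a root of a monic polynomial with coefficients in $\Q[H]$. By Lemma \ref{denominators}(i) there is an integer $c\geq 1$ clearing the denominators of all these coefficients on $\La$. Then the entries of $cx$, for $x\in E$, are rational algebraic integers. So we may assume $E\subset\tilde H(\Z)$, by Lemma \ref{denominators}(iii). The map $p$ is injective on the torsion-free group $E\cap\tilde H(3)$, whose image has finite index in $\La$. Inverting it, we obtain a finite index normal subgroup $N$ of $\Ga$ with $\rho(N)\subset G^0$, and a homomorphism
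\[
\theta:N\to\tilde H(\Z)\qquad\text{with}\qquad p\circ\theta=q\circ\rho|_N .
\]

Now put $\tau=\rho\oplus\Ind_N^\Ga\theta$. Let $\gamma_1=1,\gamma_2,\dots,\gamma_r$ represent $\Ga/N$, and let $g_i=\rho(\gamma_i)$. For $x\in N$, the matrix $\tau(x)$ is block diagonal with blocks $\rho(x)$ and $\theta(\gamma_i^{-1}x\gamma_i)$. So $\tau(N)$, and with it $G_\tau^0$, lies in the algebraic group
\[
\{(g,h_1,\dots,h_r)\in G^0\times\tilde H^r:\ p(h_i)=q(g_i^{-1}gg_i)\text{ for all }i\}.
\]
The coordinate $g$ thus maps $G_\tau^0$ onto $G^0$ with finite abelian kernel. Consequently $p(h_1)=q(g)$ maps $G^0_\tau$ onto $H$ with solvable kernel, and so $h_1$ maps $G_\tau^0$ onto $\tilde H$ with solvable kernel. By \eqref{sc}, $\tau$ is simply connected.
\end{proof}

\subsection{Lifting}

\begin{lemma}\label{step}
If $\rho$ and $\tau=\rho\oplus\sigma$ are simply connected, then every element of $B_\rho$ is the first block of an element of $B_\tau$.
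\end{lemma}

\begin{proof}
The projection $\pi$ to the first block maps $G_\tau$ onto $G_\rho$, hence $P_\tau$ onto $P_\rho$. By Proposition \ref{closure}(ii) choose $m$ with $P_\tau(m)\subset B_\tau$, and by Proposition \ref{section} choose $m'$ with $P_\rho(m')\subset\pi(P_\tau(m))$. Then, by Proposition \ref{closure}(i),
\[
B_\rho\ \subset\ \rho(\Ga)\,P_\rho(m')\ \subset\ \pi\bigl(\tau(\Ga)\,P_\tau(m)\bigr)\ \subset\ \pi(B_\tau).\qedhere
\]
\end{proof}

Iterating this step recovers \cite[Corollary 0.8]{LV}.

\begin{prop}\label{onto}
If $\rho$ is simply connected, then $\hat\rho(Cl_\Z(\Ga))=B_\rho$.
\end{prop}

\begin{proof}
The inclusion $\subset$ is clear from \eqref{Cl}. Since $\Ga$ is finitely generated, its representations form a countable set $\rho_1,\rho_2,\dots$. Put $\tau_0=\rho$, and use Lemma \ref{cover} to choose recursively simply connected representations $\tau_j=\tau_{j-1}\oplus\rho_j\oplus\sigma_j$.

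Given $b_0\in B_\rho$, Lemma \ref{step} provides $b_j\in B_{\tau_j}$ such that $b_{j-1}$ is the first block of $b_j$. The sets $\{g\in\hat\Ga:\hat\tau_j(g)=b_j\}$ are non-empty, compact and decreasing, so they have a common point $g$. Each $\hat\rho_j(g)$ is a diagonal block of $b_j$, hence an invertible integral matrix. So $g\in Cl_\Z(\Ga)$, and $\hat\rho(g)=b_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Lemma \ref{cover}, applied to the inclusion $\Ga\subset\GL_n(\Z)$, gives a faithful simply connected representation. In particular (c) implies (b).

\smallskip
\emph{(a) implies (c).} Let $\rho$ be simply connected, let $\Delta\le\Ga$ have finite index, and let $b$ lie in the congruence closure of $\rho(\Delta)$. Write $b=\hat\rho(g)$ with $g\in\overline\Delta$. Let $\sigma$ be the permutation representation on $\Ga/\Delta$. Its image is finite, so $\rho\oplus\sigma$ is simply connected and $\hat\sigma(g)\in\sigma(\Delta)$. Hence $(b,\hat\sigma(g))\in B_{\rho\oplus\sigma}$. By Proposition \ref{onto} and (a), this pair equals $(\rho(\gamma),\sigma(\gamma))$ for some $\gamma\in\Ga$. As $\sigma(\gamma)$ fixes the coset $\Delta$, we have $\gamma\in\Delta$. So $b\in\rho(\Delta)$.

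\smallskip
\emph{(b) implies (a).} Let $\rho$ be as in (b) and let $g\in Cl_\Z(\Ga)$. Then $\hat\rho(g)\in B_\rho=\rho(\Ga)$, so after multiplying $g$ by an element of $\Ga$ we may assume that $\hat\rho(g)=1$. Given a finite index subgroup $\Delta$, choose $\gamma\in\Ga$ with $\gamma g\in\overline\Delta$. Then $\rho(\gamma)=\hat\rho(\gamma g)$ lies in the congruence closure of $\rho(\Delta)$, which is $\rho(\Delta)$. Since $\rho$ is faithful, $\gamma\in\Delta$, and so $g\in\overline\Delta$. As $\Delta$ was arbitrary, $g=1$.

\smallskip
\emph{The last assertion.} Let $\rho$ be as in (c), and put $\bar G=G_\rho/R(G_\rho)$. The group $\rho(\Ga)=B_\rho$ contains some $P_\rho(m)$, by Proposition \ref{closure}(ii). Proposition \ref{section}, applied to $P_\rho\to\bar G^0$, shows that the image of $\Ga$ in $\bar G(\Z)$ contains some $\bar G^0(m')$. By Lemma \ref{denominators}(ii), some $\bar G(m'')$ maps into the level $3$ subgroup of the finite group $\bar G/\bar G^0$, and that subgroup is trivial. So $\bar G(m'')\subset\bar G^0$, and the image of $\Ga$ lies between $\bar G(m'm'')$ and $\bar G(\Z)$. It is therefore a congruence subgroup. \qed

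\begin{remark}
The appeal to Chevalley's theorem cannot be avoided, because Theorem \ref{main} contains it. The unit group of a number field has a faithful representation which is the sum of a unipotent and a permutation representation, and there (b) is evident. Condition (c), for the action of the units on the ring of integers, then says that every finite index subgroup of the unit group contains all units congruent to $1$ modulo some integer.
\end{remark}

\end{document}
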